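\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\calU}{{\mathcal U}}
\newcommand{\newt}[1]{{\mathcal N}(#1)}
\newcommand{\demph}[1]{{\sl #1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\title[Irreducibility for Every Periodic Potential]{Irreducibility of the Dispersion Polynomial\\ for Every Periodic Potential}
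\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{14M25, 47A75, 52B20.}
\keywords{Bloch Variety, Fermi Variety, Dispersion Polynomial, Period Lattice}

\begin{document}

\begin{abstract}
We give two criteria for the dispersion polynomial of a periodic graph to be irreducible for every potential after a change of the period lattice. The first removes all restrictions on the periods for connected $1$-vertex graphs, and for generically labeled connected dense graphs of dimension at least two. The second applies to every generically labeled connected graph of dimension at least two, and gives irreducibility up to flat bands under an arithmetic condition on the lattice. Examples show that neither criterion holds without its condition on the lattice.
\end{abstract}

\maketitle

\section*{Introduction}

A discrete periodic operator on a $\ZZ^d$-periodic graph $\Gamma$ is the sum of a weighted graph Laplacian and a periodic potential. Floquet theory turns it into an $m\times m$ matrix of Laurent polynomials, where $m$ is the number of vertex orbits. The characteristic polynomial $D(z,\lambda)$ is the \demph{dispersion polynomial}. It defines the \demph{Bloch variety}, and its specializations $D(z,\lambda_0)$ define the \demph{Fermi varieties}. If the potential is periodic only with respect to a sublattice $\Lambda\subset\ZZ^d$ of finite index, one obtains a larger dispersion polynomial $D_\Lambda$. We ask when $D_\Lambda$ is irreducible for \emph{every} such potential.

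This question bears on embedded eigenvalues and on quantum ergodicity~\cite{Overview,Liu22,LiuQE}. For the square lattice it was studied in~\cite{Battig,GKT,Liu22}. Fillman, Liu, and Matos~\cite{FLM} treated finite-range operators with $m=1$, under a condition (A2) relating the periods to one facial polynomial; see~\cite{FLM2} for Fermi varieties. Faust and Lopez Garcia~\cite{FLG} allowed $m>1$. They showed that $D_\Lambda$ is irreducible when enough of its facial polynomials factor only homothetically and one of them is irreducible. This settles all rectangular lattices $\Lambda$ for the hexagonal and diamond lattices. It settles infinitely many $\Lambda$ for $1$-vertex graphs, and for generic dense graphs with $d=2,3$. Recent results on arbitrary graphs concern \emph{generic} potentials. Faust and Liu~\cite{FL} characterized irreducibility for generic labels and potentials, and Li~\cite{Li} did so for fixed labels and generic potentials.

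Our first result uses the terms of $D$ near a face of its Newton polytope, and not only those on the face. Suppose that a face through the apex $(0,m)$, coming from a height function on $\Gamma$, has an irreducible polynomial. Let $\calS_w$ be generated by the $z$-exponents of the terms at vertical distance less than one from a hyperplane exposing that face. Then $D_\Lambda$ has at most $[\ZZ^d:\Lambda+\calS_w]$ irreducible factors, whatever the potential (Theorem~\ref{thm:apical}). This covers all the Bloch varieties in~\cite[Section 4.1]{FLG}. It also shows that for a connected $1$-vertex graph, $D_\Lambda$ is irreducible for all labels, all lattices, and all potentials (Example~\ref{ex:onevertex}). For generically labeled connected dense graphs we obtain irreducibility for all lattices and all potentials in every dimension $d\geq2$ (Theorem~\ref{thm:dense}).

Our second result needs no irreducible face. Let $\Gamma$ be any connected graph with $d\geq2$ and generic labels. If the polynomials of the upper facets of $D_\Lambda$ are square-free, then for every potential $D_\Lambda$ is irreducible up to flat bands, and all but finitely many Fermi varieties are irreducible (Theorem~\ref{thm:general}). The hypothesis is an arithmetic condition on $\Lambda$. For each $\Gamma$ it holds for most sublattices of large prime index, and it always holds for $\Lambda=\ZZ^d$. Thus, for these graphs and up to flat bands, the generic potential in~\cite{FL} may be replaced by an arbitrary one (Corollary~\ref{cor:fermi}).

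One would like to say that, on a connected graph with positive or generic labels, irreducibility for all $\ZZ^d$-periodic potentials implies irreducibility for all periodic potentials. This is false. Example~\ref{ex:crossed} is a connected graph on which, for every labeling, $D$ is always irreducible while a $(2,2)$-periodic potential splits the Bloch variety. Example~\ref{ex:ladder} shows that an irreducible apical face does not prevent such a splitting. We do not classify all graphs and lattices for which it occurs.

We take the block form of the Floquet matrix from~\cite{GKT,Liu22,FLM,FLG}, and the passage of a homothety ratio from face to face from~\cite{FLG}. The proof of Theorem~\ref{thm:apical} is a variant of Krasner's lemma. For $m=1$ it is close in spirit to Liu's isolation of an eigenvalue at large imaginary quasimomentum for continuous operators~\cite{Liu26}. Initial matrices and reducible facial polynomials were studied in~\cite{FS,FRS} in order to count critical points. The new step in Theorem~\ref{thm:general} is to show that no potential can prevent the smoothing of a crossing between two components of a facial polynomial.

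Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:matchings} describes the facial polynomials of a generically labeled graph. Section~\ref{sec:main} proves the two criteria, and Section~\ref{sec:apps} contains the applications and counterexamples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Periodic Graphs and Floquet Matrices}
See~\cite{FLG,Overview} for background. Let $\Gamma$ be a simple, locally finite graph with a free action of $\ZZ^d$ having $m$ vertex orbits, represented by a fundamental domain $W$. A \demph{labeling} $E$ assigns a nonzero complex number to each orbit of edges. It is \demph{generic} if these numbers are algebraically independent over $\QQ$. Potentials are complex-valued. We absorb the diagonal of the Laplacian into the potential, so that the operator is
\[
(Lf)(u)=V(u)f(u)-\sum_{v\sim u}E_{(u,v)}f(v).
\]
For a $\ZZ^d$-periodic potential $V$ and $u,v\in W$, put
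\[
A(z)_{u,v}=\sum_{a\,:\,v+a\sim u}E_{(u,v+a)}z^a,\qquad M(z,\lambda)=\lambda I-V+A(z),\qquad D=\det M.
\]
Unless we say otherwise, $M$ and $D$ are formed with $V=0$.

\subsection{Passing to a Sublattice}
Throughout, $\Lambda\subset\ZZ^d$ is a subgroup of finite index $n$, and $V_\Lambda$ is a $\Lambda$-periodic potential. The group
\[
\calU=\{\mu\in(\CC^\times)^d\mid \mu^a=1\text{ for all }a\in\Lambda\}
\]
has order $n$ and acts on $\CC[z^\pm]$ by $z\mapsto\mu z$. Its invariants form the Laurent polynomial ring $\CC[\Lambda]$ spanned by the $z^a$ with $a\in\Lambda$.

Let $D_\Lambda(z,\lambda)\in\CC[\Lambda][\lambda]$ be the characteristic polynomial of the operator with potential $V_\Lambda$, acting on the functions with $f(u+a)=z^af(u)$ for $a\in\Lambda$. Factors of $D_\Lambda$ are taken in $\CC[\Lambda][\lambda]$ and are normalized to be monic in $\lambda$. For $\Lambda=Q\ZZ$, our $D_\Lambda$ is the polynomial $\pm D_Q(z^Q,\lambda)$ of~\cite{FLG}, and it is irreducible exactly when $D_Q$ is. We call $D_\Lambda$ \demph{irreducible up to flat bands} if it is an irreducible polynomial times a polynomial in $\lambda$ alone.

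The space of functions above is the direct sum, over $\mu\in\calU$, of the spaces of functions with $f(u+a)=(\mu z)^af(u)$ for all $a\in\ZZ^d$. Hence
\begin{equation}\label{eq:block}
D_\Lambda=\det\hat M,\qquad \hat M=\bigoplus_{\mu\in\calU}M(\mu z,\lambda)-\hat V .
\end{equation}
Each $m\times m$ block of $\hat V$ is a constant diagonal matrix, formed from Fourier coefficients of $V_\Lambda-V$. We write $N=\prod_{\mu\in\calU}D(\mu z,\lambda)$ for the determinant when $\hat V=0$.

\subsection{Weights and Newton Polytopes}
For $w\in\RR^d$, the \demph{weight} of $z^a\lambda^j$ is $w\cdot a+j$. Let $\deg_wf$ be the largest weight of a term of $f$, and let $f_w$ be the sum of the terms of that weight. Then $(fg)_w=f_wg_w$. If $f=g_1g_2$ and every term of $f_w$ is a term of $f_{w'}$, then
\begin{equation}\label{eq:nested}
(g_i)_w=\bigl((g_i)_{w'}\bigr)_w .
\end{equation}
Indeed, $(g_1)_w(g_2)_w$ is $w'$-homogeneous of weight $\deg_{w'}f$, so each $(g_i)_w$ is $w'$-homogeneous of weight $\deg_{w'}g_i$.

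The faces of the Newton polytope $\newt{D}$ on which some weight is maximal are its \demph{upper faces}, and the $D_w$ are their \demph{facial polynomials}. An upper face is \demph{apical} if it contains $(0,m)$, and is an \demph{upper facet} if it has dimension $d$. Suppose that the projection of $\newt{D}$ to $\RR^d$ has dimension $d$. The upper faces subdivide this projection. So each lies in an upper facet, and any two upper facets are joined by a chain of upper facets in which consecutive members share a face of dimension $d-1$.

Monomials are units in $\CC[z^\pm]$, and ``square-free'' refers to this ring. Following~\cite{FLG}, a Laurent polynomial $f$ is \demph{only homothetically reducible} if the Newton polytope of each factor is a translate of $r\newt{f}$ for some $r\in[0,1]$.

\section{From Matchings to Facial Polynomials}\label{sec:matchings}

We begin with two lemmas on polynomials. A stronger form of the statement about singularities in the first is proved in~\cite{BMW}.

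\begin{Lemma}\label{lem:multiaffine}
Let $P\neq0$ be a complex polynomial of degree at most one in each variable. Its irreducible factors $P_1,\dots,P_s$ involve disjoint sets of variables, and the ideals $(P_i,P_j)$ are prime. The singular locus of $\{P_i=0\}$ has codimension at least three in the ambient space.
\end{Lemma}

\begin{proof}
Degrees in each variable add, which gives the first claim. The second follows because a product of irreducible complex varieties is reduced and irreducible.

Suppose that the singular locus has a component $Z$ of codimension two. If a variable $x$ does not occur in $P_i$, then $Z$ is invariant under translation in $x$. Otherwise $P_i=xP'+P''$, with $P',P''$ coprime and free of $x$. Both vanish on $Z$, so $Z$ is a component of $\{P'=P''=0\}$ and is again invariant under translation in $x$. Thus $Z$ is the whole space, which is absurd.
\end{proof}

\begin{Lemma}\label{lem:meet}
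Let $d\geq2$, and let $f=f_1f_2\in\CC[z^\pm]$ have a $d$-dimensional Newton polytope, with neither $f_i$ a monomial. If the polynomial of each facet of $\newt{f}$ is square-free, then $f_1$ and $f_2$ have a common zero in $(\CC^\times)^d$.
\end{Lemma}

\begin{proof}
Consider the normal projective toric variety of $\newt{f}$; see~\cite{CLS}. As $\newt{f_i}$ is a Minkowski summand of $\newt{f}$, the polynomial $f_i$ is a section of a line bundle on it. Its zero set $Z_i\neq\emptyset$ meets each torus orbit in the zero set of a facial polynomial of $f_i$, and so contains no orbit. The support $Z_1\cup Z_2$ of an effective ample divisor on a normal projective variety of dimension at least two is connected~\cite[III.7.9]{Hartshorne}. Hence $Z_1\cap Z_2$ has a component, necessarily of dimension at least $d-2$. Its generic point lies in an orbit of dimension at least $d-1$. If this were the orbit of a facet, the corresponding facial polynomials of $f_1$ and $f_2$ would share a factor. So it is the dense torus.
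\end{proof}

For the rest of this section the labeling is generic and $w\in\RR^d$ is fixed. A \demph{term} of $M$ is a diagonal $\lambda$ or a summand $E_{(u,v+a)}z^a$, together with its position in the matrix. We write a term $\tau$ as $E_\tau z^{a_\tau}\lambda^{j_\tau}$. A \demph{matching} is a set of terms with one in each row and column. Let $h$ be the largest total weight of a matching. By Egerv\'ary's duality theorem~\cite[Chapter 17]{Schrijver}, there are real numbers $r_u,c_u$ with $\sum_{u\in W}(r_u+c_u)=h$ such that every term in position $(u,v)$ has weight at most $r_u+c_v$. We call $(r,c)$ a \demph{scaling}, and call a term \demph{tight} if equality holds. The matchings of weight $h$ are exactly those made of tight terms. The diagonal terms $\lambda$ give
\begin{equation}\label{eq:diag}
r_u+c_u\geq1\qquad\text{for all }u\in W.
\end{equation}

Take a variable $x_\tau$ for each tight term. Let $B$ be the matrix whose entry in each position is the sum of the variables in that position, and let $P=\det B$. This nonzero polynomial lists the matchings of weight $h$, so it does not depend on the scaling. It is homogeneous of degree one in the variables of each row, and of each column. Its irreducible factors $P_1,\dots,P_s$ are therefore homogeneous in each row and column, and we take them to have algebraic coefficients.

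Let $T$ be the torus with coordinates $x_\tau$, and define $\iota\colon(\CC^\times)^d\to T$ by $x_\tau=E_\tau z^{a_\tau}$. A locally closed subvariety of $T$ is \demph{admissible} if it is defined over $\overline\QQ$ and is invariant under rescaling the variables of any one row. A polynomial $R(x)$ is \demph{admissible} if it has algebraic coefficients and is homogeneous in each row. We put $R^\mu(x)=R((\mu^{a_\tau}x_\tau)_\tau)$, so that $\iota^*R^\mu(z)=\iota^*R(\mu z)$.

Each label occurs twice in $M$, so $M$ is not a generic matrix. Nevertheless, \eqref{eq:diag} lets us apply the argument of Kleiman's transversality theorem~\cite[III.10.8]{Hartshorne} to its tight part.

\begin{Lemma}\label{lem:transverse}
Let $Y\subset T$ be admissible of pure codimension $k$. Then the scheme $\iota^{-1}(Y)$ is empty or of pure codimension $k$, and it is smooth at each point mapping to a smooth point of $Y$. In particular, $\iota^*$ sends nonzero admissible polynomials to nonzero ones, and square-free admissible polynomials to square-free ones.
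\end{Lemma}

\begin{proof}
The two terms from an edge orbit lie in positions $(u,v)$ and $(v,u)$ and have opposite weights. If both were tight, then $r_u+c_v+r_v+c_u=0$, contradicting~\eqref{eq:diag}. So the tight edge terms carry distinct labels. Let $E'$ range over all labelings and $t$ over $(\CC^\times)^W$, and let $u(\tau)$ be the row of $\tau$. Each row has only one term $\lambda$, so
\[
(t,E',z)\longmapsto\bigl(t_{u(\tau)}E'_\tau z^{a_\tau}\bigr)_\tau
\]
is a surjective homomorphism of tori, and hence is smooth. The preimage of $Y$ is $(\CC^\times)^W\times Y'$, where $Y'$ is defined over $\overline\QQ$, has pure codimension $k$, and is smooth over the smooth locus of $Y$. Now $\iota^{-1}(Y)$ is the fiber of $Y'$ over $E'=E$, and $E$ lies on no proper subvariety defined over $\overline\QQ$. The theorem on fiber dimension and generic smoothness give the first claim. For the second, apply the first to a reduced hypersurface and to the components of its singular locus.
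\end{proof}

Let $C_{u,v}$ be the cofactor of $\hat M$ at the position $(u,v)$ of the diagonal block $\mu=1$.

\begin{Lemma}\label{lem:initial}
We have $\deg_wD=h$, and $D_w(z,1)=\iota^*P$ is square-free. For every $V_\Lambda$ we have $(D_\Lambda)_w=N_w$. If the $(u,v)$ cofactor $R$ of $B$ is nonzero for some scaling, then
\[
(C_{u,v})_w(z,1)=\iota^*R\cdot\prod_{\mu\neq1}\iota^*P^\mu .
\]
\end{Lemma}

\begin{proof}
The part of $D$ of weight $h$ is the determinant of the tight part of $M$, and at $\lambda=1$ this is $\iota^*P$. It is nonzero and square-free by Lemmas~\ref{lem:multiaffine} and~\ref{lem:transverse}. Use the same scaling in every block of $\hat M$. The entries of $\hat V$ have weight zero and lie on the diagonals of blocks, so by~\eqref{eq:diag} they are below the bound. The tight part of $\hat M$ is thus block diagonal. Its determinant and its cofactor are the stated products, which are nonzero by Lemma~\ref{lem:transverse}.
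\end{proof}

Connectedness of $\Gamma$ enters through the next lemma.

\begin{Lemma}\label{lem:cofactor}
Let $\Gamma$ be connected. Suppose that row $u$ contains a variable of $P_1$ and column $v$ contains a variable of $P_2$. For some scaling, the $(u,v)$ cofactor of $B$ does not lie in $(P_1,P_2)$.
\end{Lemma}

\begin{proof}
Take a simple path from $v$ to $u$ in $\Gamma/\ZZ^d$, and the term $\lambda$ at each vertex off the path. This gives $m-1$ terms covering all rows but $u$ and all columns but $v$. Let $h'$ be the largest weight of a set of $m-1$ terms with this property. Adjoin an auxiliary term of weight $h-h'$ in position $(u,v)$. The largest weight of a matching is still $h$, and it is attained by a matching through the new term. A scaling for the enlarged set of terms is a scaling for $M$ under which that matching is tight. The corresponding cofactor $R$ is therefore nonzero.

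Now set all variables in row $u$ and column $v$ to zero. This kills $P_1$ and $P_2$, by homogeneity, but does not change $R$.
\end{proof}

\section{Dispersion Polynomials for a Sublattice}\label{sec:main}

We first dispose of the case $V_\Lambda=V$, for which~\cite[Theorem 3.4 and Lemma 3.9]{FLG} give sufficient conditions. The first assertion below is essentially~\cite[Lemma 3.4]{FLM}; see~\cite[Remark 3.11]{FLG}. The second shows that positive labels need no arithmetic condition.

\begin{Lemma}\label{lem:fixed}
Let $V_\Lambda=V$ be any $\ZZ^d$-periodic potential, and let $\calS$ be the group generated by the $z$-exponents of $D$. Then $D_\Lambda$ is irreducible if and only if $D$ is irreducible and $\Lambda+\calS=\ZZ^d$. If $\Gamma$ is connected and its labels are positive, then $\calS=\ZZ^d$.
\end{Lemma}

\begin{proof}
Here $D_\Lambda=N$, so a factorization of $D$ gives one of $D_\Lambda$. If $D$ is irreducible, the product of the distinct polynomials $D(\mu z,\lambda)$ is irreducible in $\CC[\Lambda][\lambda]$, and $N$ is its power with exponent $[\ZZ^d:\Lambda+\calS]$.

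By Newton's identities, the exponents of $\tr(A-V)^s$ lie in $\calS$ for all $s$. If $\calS\neq\ZZ^d$, take a shortest walk from any vertex $u$ to a vertex $u+a$ with $a\notin\calS$, and let $s$ be its length. By minimality, $V$ does not contribute to the coefficient of $z^a$ in $\tr(A-V)^s$. That coefficient is then positive, a contradiction.
\end{proof}

\subsection{An Irreducible Apical Face}
In this subsection the labeling is arbitrary.

\begin{Definition}
A \demph{height function} of \demph{slope} $w\in\RR^d\smallsetminus\{0\}$ is a real function $\phi$ on the vertices of $\Gamma$ such that $\phi(u+a)=\phi(u)+w\cdot a$, and $|\phi(u)-\phi(v)|\leq1$ whenever $u\sim v$. Let $\calS_w\subset\ZZ^d$ be generated by those $a$ for which $D$ has a term $z^a\lambda^j$ with $w\cdot a+j>m-1$.\hfill$\diamond$
\end{Definition}

Fix such a $\phi$, and call an oriented edge \demph{steep} if $\phi$ increases by exactly one along it. Then $\deg_wD=m$, and $D_w$ is the determinant obtained from $M$ by keeping only $\lambda I$ and the steep edges. So $D_w$ is an apical facial polynomial, and $(D_\Lambda)_w=N_w$ by~\eqref{eq:block}.

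The rule $|f|=e^{\deg_wf}$ defines a non-archimedean absolute value on $\CC(z)$, preserved by $\calU$. Extend it to an algebraic closure $\FF$. Let $G$ be the group of isometric automorphisms of $\FF$ that fix $\CC[\Lambda]$ pointwise. It permutes the roots of each factor of $D_\Lambda$. Any two extensions of a valuation to a normal field extension are conjugate~\cite[Theorem 3.2.15]{EP}. Consequently, every isometric embedding into $\FF$, over $\CC[\Lambda]$, of an intermediate field extends to an element of $G$. In particular, each $\mu\in\calU$ extends.

Roots below are roots in $\lambda$, lie in $\FF$, and are counted with multiplicity.

\begin{Lemma}\label{lem:count}
Let $|\zeta_0|\leq e$. Suppose that for each $\mu\in\calU$, the polynomial $D(\mu z,\lambda)$ has at most one root with $|\lambda-\zeta_0|<e$. Then for $1\leq\rho<e$, the polynomials $D_\Lambda$ and $N$ have equally many roots with $|\lambda-\zeta_0|\leq\rho$.
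\end{Lemma}

\begin{proof}
Put $\|H\|=\max_{u,v}e^{\phi(v)-\phi(u)}|H_{u,v}|$ for a matrix indexed by $W$, and take the maximum over blocks for a block matrix. After a diagonal conjugation over a larger valued field, this is the largest absolute value of an entry. So it is submultiplicative, $\|\adj H\|\leq\|H\|^{m-1}$ for $m\times m$ matrices, and $|\det(I-H)|=1$ when $\|H\|<1$. We have $\|A(\mu z)\|\leq e$ and $\|\hat V\|\leq1$.

The values of $|\cdot|$ are dense in $\RR_{>0}$. Let $|\zeta-\zeta_0|=\rho'$ be slightly larger than $\rho$. Every root $\eta$ of $N$ or $D_\Lambda$ then has $|\zeta-\eta|=\max(\rho',|\zeta_0-\eta|)$. Hence $|D(\mu z,\zeta)|\geq\rho'e^{m-1}$, and Cramer's rule gives $\|M(\mu z,\zeta)^{-1}\|\leq1/\rho'<1$. By~\eqref{eq:block}, $|D_\Lambda(z,\zeta)|=|N(z,\zeta)|$. Each side is a constant times a power of $\rho'$, and the exponents are the two numbers of roots.
\end{proof}

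\begin{Theorem}\label{thm:apical}
Let $w$ be the slope of a height function, and suppose that $D_w$ is irreducible in $\CC[z^\pm,\lambda]$. Put $k=[\ZZ^d:\Lambda+\calS_w]$. For every $\Lambda$-periodic potential, the $\lambda$-degree of each factor of $D_\Lambda$ is a multiple of $mn/k$. In particular, $D_\Lambda$ has at most $k$ irreducible factors, and it is irreducible if $\Lambda+\calS_w=\ZZ^d$.
\end{Theorem}

\begin{proof}
The roots $\lambda_1,\dots,\lambda_m$ of $D$ satisfy $|\lambda_i|\leq\|A\|\leq e$. We claim that for every nonzero $q\in\CC[z^\pm,\lambda]$ of $\lambda$-degree less than $m$,
\begin{equation}\label{eq:value}
|q(z,\lambda_i)|=e^{\deg_wq}\qquad(i=1,\dots,m).
\end{equation}
The inequality $\leq$ is clear. The part of weight $m\deg_wq$ in the resultant $\prod_iq(z,\lambda_i)$ is the product of the values of $q_w$ at the roots of $D_w$. It is nonzero, since $D_w$ is irreducible of degree $m$. So equality holds for each $i$.

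By~\eqref{eq:value}, $D$ is irreducible over $\CC(z)$, and $\lambda_1\mapsto\lambda_i$ defines an isometric embedding of $\CC(z)(\lambda_1)$. Thus $G$ acts transitively on the roots of $N$. Taking $q=\partial D/\partial\lambda$ shows that $|\lambda_i-\lambda_j|=e$ for $i\neq j$. The same then holds for the roots of each $D(\mu z,\lambda)$.

All but at most one of the roots of $D(\mu z,\lambda)$ are therefore at distance $e$ from $\lambda_1$, and the nearest is at distance $|D(\mu z,\lambda_1)|/e^{m-1}$. Apply~\eqref{eq:value} to $q=D(\mu z,\lambda)-D(z,\lambda)$. This distance is at most one exactly when $q$ has no term of weight greater than $m-1$, that is, when $\mu$ is trivial on $\calS_w$. There are $k$ such $\mu\in\calU$.

The $mn$ roots of $N$ thus lie in $mn/k$ disjoint closed discs of radius one, which $G$ permutes transitively. By Lemma~\ref{lem:count}, each disc contains $k$ roots of $D_\Lambda$, and this accounts for all of them. A factor of $D_\Lambda$ is fixed by $G$, so it has the same number of roots in each disc.
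\end{proof}

For positive labels the condition on $\calS_w$ can be read from the graph. Call an edge \demph{level} if $\phi$ takes the same value at its two ends.

\begin{Corollary}\label{cor:level}
Suppose that the labels are positive, that $D_w$ is irreducible, and that $\Gamma$ is connected after its level edges are deleted. Then $D_\Lambda$ is irreducible for every $\Lambda$ and every $\Lambda$-periodic potential.
\end{Corollary}

\begin{proof}
The coefficient of $\lambda^{m-i}$ in $D$ has weight at most $i$. By Newton's identities, each term of $\tr A^s$ of weight greater than $s-1$ has its exponent in $\calS_w$. There is no cancellation in $\tr A^s$. Hence $a\in\calS_w$ whenever there is a walk from $u$ to $u+a$ whose edges all ascend and, with at most one exception, are steep.

As $D_w$ is irreducible, the steep edges form a strongly connected directed graph on $\Gamma/\ZZ^d$. So any ascending edge can be continued by a steep walk to the $\ZZ^d$-orbit of its tail, and the resulting walk is closed in $\Gamma/\calS_w$. Applied to steep edges, this shows that reachability by steep walks is symmetric in $\Gamma/\calS_w$. Applied to all ascending edges, it shows that any two vertices of $\Gamma/\calS_w$ are joined by a steep walk. Joining $u$ to $u+a$ gives $a\in\calS_w$ for every $a\in\ZZ^d$, and Theorem~\ref{thm:apical} applies.
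\end{proof}

\subsection{Arbitrary Connected Graphs}
In this subsection $\Gamma$ is connected, $d\geq2$, and the labeling is generic. Each simple cycle of $\Gamma/\ZZ^d$ extends to a matching by terms $\lambda$, and the exponents of these cycles generate $\ZZ^d$. By Lemma~\ref{lem:initial}, the projection of $\newt{D}$ to $\RR^d$ thus has dimension $d$.

\begin{Definition}
The upper facet exposed by $w$ is \demph{nonresonant} for $\Lambda$ if $N_w(z,1)=\prod_{\mu\in\calU}D_w(\mu z,1)$ is square-free.\hfill$\diamond$
\end{Definition}

\begin{Remark}\label{rem:arith}
A facet is nonresonant if and only if, whenever $\iota^*P_i$ is not a monomial, the differences of its exponents generate $\ZZ^d/\Lambda$. Indeed, by Lemma~\ref{lem:transverse} no exponent is lost in passing from $P_i$ to $\iota^*P_i$. So the condition says that, for these $i$, the polynomials $P_i^\mu$ are pairwise nonproportional. This is clearly necessary, and it is sufficient by Lemma~\ref{lem:transverse}.

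Nonresonance therefore depends only on $\Gamma$ and $\Lambda$. Every upper facet is nonresonant for $\Lambda=\ZZ^d$. The same is true if $\Lambda$ has prime index $\ell$ and avoids a finite set of nonzero vectors determined by $\Gamma$. This excludes only a proportion $O(1/\ell)$ of the sublattices of index $\ell$.\hfill$\diamond$
\end{Remark}

Let $\KK\supset\CC(\lambda)$ be the algebraically closed field of Puiseux series in $\lambda^{-1}$. Let $\calO$ be the ring of series with no positive power of $\lambda$; its residue field is $\CC$. The notation $g_w$ and formula~\eqref{eq:nested} extend to $\KK[z^\pm]$. The vector $w$ exposing an upper facet is rational. For such $w$ and nonzero $g\in\KK[z^\pm]$, put
\[
\tilde g(z)=\lambda^{-\deg_wg}\,g(\lambda^{w_1}z_1,\dots,\lambda^{w_d}z_d)\in\calO[z^\pm].
\]
Its reduction is $\bar g=g_w(z,1)$.

\begin{Lemma}\label{lem:crossing}
Let $w$ expose a nonresonant upper facet. If $D_\Lambda=g_1g_2$ in $\KK[\Lambda]$, then $\bar g_1$ or $\bar g_2$ is a monomial.
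\end{Lemma}

\begin{proof}
Suppose that neither is. We find a singular point of $\{\tilde D_\Lambda=0\}$, and then show that it cannot be singular.

Let $f=D_w(z,1)=\iota^*P$ and $f_i=\gcd(f,\bar g_i)$. As $\bar g_1\bar g_2=\prod_\mu f(\mu z)$ is square-free, $f=f_1f_2$ up to a unit. As $\bar g_i$ is $\calU$-invariant, $f_i$ is not a monomial. The facial polynomials of $f$ have the form $D_{w'}(z,1)$, so they are square-free. By Lemma~\ref{lem:meet}, $\{f_1=f_2=0\}$ has a component $Z$ of codimension two in the torus. Let $p$ be a general point of $Z$. By Lemma~\ref{lem:transverse}, we may assume that $\iota(p)$ avoids any finitely many admissible subvarieties of codimension at least three, for finitely many scalings.

Since $f$ is singular at $p$, Lemma~\ref{lem:transverse} shows that $P$ is singular at $\iota(p)$. By Lemma~\ref{lem:multiaffine}, exactly two of its factors vanish there, say $P_1$ and $P_2$, and both are smooth there. Their variables are disjoint, so $\{P_1=P_2=0\}$ is smooth at $\iota(p)$. Hence $\iota^*P_1$ and $\iota^*P_2$ have independent differentials at $p$. As $(P_1,P_2)$ is prime, we may also assume, for each admissible polynomial $R$ occurring below, that
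\begin{equation}\label{eq:avoid}
R\notin(P_1,P_2)\quad\Longrightarrow\quad\iota^*R(p)\neq0 .
\end{equation}

Let $\mu\neq1$. By disjointness of variables, $P_i^\mu\in(P_1,P_2)$ only if $i\leq2$ and $P_i^\mu$ is proportional to $P_i$. Nonresonance excludes this, so $f(\mu p)\neq0$. Near $p$, the product $\bar g_1\bar g_2$ is thus a unit times $\iota^*P_1\cdot\iota^*P_2$. Both $\bar g_i$ vanish at $p$, so they have independent differentials there. Hensel's lemma gives $\xi\in(\calO^\times)^d$, reducing to $p$, with $\tilde g_1(\xi)=\tilde g_2(\xi)=0$. Then $\tilde D_\Lambda$ and its differential in $z$ vanish at $\xi$.

For $i=1,2$ choose a variable $x_i$ of $P_i$, in position $(u_i,v_i)$. We have $u_1\neq u_2$ and $v_1\neq v_2$, since $P$ has degree one in each row and column. Write $C_{ij}=C_{u_i,v_j}$. Lemmas~\ref{lem:initial} and~\ref{lem:cofactor}, with~\eqref{eq:avoid}, show that $\bar C_{12}(p)$ and $\bar C_{21}(p)$ are nonzero. The $(u_1,v_1)$ cofactor of $B$ is $(\partial P_1/\partial x_1)P_2\cdots P_s$, and $\partial P_1/\partial x_1\notin(P_1,P_2)$. So near $p$, $\bar C_{11}$ is a unit times $\iota^*P_2$. Likewise $\bar C_{22}$ is a unit times $\iota^*P_1$.

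By Jacobi's identity for cofactors, $D_\Lambda$ divides $C_{11}C_{22}-C_{12}C_{21}$. For some $\kappa\in\QQ$, the polynomial $\tilde C_{11}\tilde C_{22}-\lambda^\kappa\tilde C_{12}\tilde C_{21}$ therefore vanishes at $\xi$ together with its differential. As $\tilde C_{12}(\xi)$ and $\tilde C_{21}(\xi)$ are units of $\calO$, all four $\tilde C_{ij}(\xi)$ are nonzero, and at $\xi$
\[
\frac{d\tilde C_{11}}{\tilde C_{11}}+\frac{d\tilde C_{22}}{\tilde C_{22}}
=\frac{d\tilde C_{12}}{\tilde C_{12}}+\frac{d\tilde C_{21}}{\tilde C_{21}} .
\]
The right side lies in $\calO^d$. The vectors $d\tilde C_{11}(\xi),d\tilde C_{22}(\xi)\in\calO^d$ have independent reductions, so $1/\tilde C_{11}(\xi)\in\calO$. But $\tilde C_{11}(\xi)$ reduces to $\bar C_{11}(p)=0$, a contradiction.
\end{proof}

\begin{Theorem}\label{thm:general}
Let $\Gamma$ be a connected $\ZZ^d$-periodic graph with $d\geq2$ and a generic labeling. Suppose that every upper facet of $\newt{D}$ is nonresonant for $\Lambda$. Then for every $\Lambda$-periodic potential, $D_\Lambda$ is irreducible up to flat bands, and $D_\Lambda(z,\lambda_0)$ is irreducible in $\CC[\Lambda]$ for all but finitely many $\lambda_0\in\CC$.

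More generally, this holds if one upper facet is nonresonant and $D_w(z,1)$ is only homothetically reducible for each upper facet that is not.
\end{Theorem}

\begin{proof}
Let $D_\Lambda=g_1g_2$ in $\KK[\Lambda]$. For each upper facet $F$, the polytope $\newt{\bar g_1}$ is a translate of $r_F\newt{\bar D_\Lambda}$ for some $r_F\in[0,1]$. If $F$ is nonresonant, this holds with $r_F\in\{0,1\}$ by Lemma~\ref{lem:crossing}. Otherwise it holds because each irreducible factor of $\bar g_1$ divides some $D_w(\mu z,1)$.

By~\eqref{eq:nested}, the same ratio $r_F$ applies to every face of $F$. Two upper facets sharing a face of dimension $d-1\geq1$ thus have the same ratio, and so all ratios agree. Exchanging $g_1$ and $g_2$ if necessary, we may assume that all are zero. Then $(g_1)_w$ is a single term for every $w\in\RR^d$. Its exponent is locally constant in $w$, hence constant. Every vertex of the Newton polytope of $g_1$ over $\KK$ occurs as such an exponent, so $g_1$ is a unit of $\KK[\Lambda]$.

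Thus $D_\Lambda$ is absolutely irreducible over $\CC(\lambda)$. Gauss's lemma gives irreducibility up to flat bands. By the Bertini--Noether theorem~\cite[Proposition 9.4.3]{FJ}, a polynomial that is absolutely irreducible over $\CC(\lambda)$ stays irreducible under all but finitely many specializations of $\lambda$.
\end{proof}

\section{Applications}\label{sec:apps}

\subsection{Bloch Varieties}
We start with two families considered in~\cite{FLG}.

\begin{Example}\label{ex:onevertex}
Let $\Gamma$ be a $1$-vertex graph, that is, $m=1$, with any labeling. Then $D=\lambda+A(z)$, and the support $\calA$ of $A$ satisfies $\calA=-\calA$. Choose a small $w\neq0$ orthogonal to no element of $\calA$. It is the slope of a height function, $D_w=\lambda$ is irreducible, and $\calS_w$ is generated by $\calA$. The number $k$ in Theorem~\ref{thm:apical} is then the number of components of $\Gamma/\Lambda$, and each component contributes a factor. Hence, \emph{for every potential, the number of irreducible factors of $D_\Lambda$ equals the number of components of $\Gamma/\Lambda$}. If $\Gamma$ is connected, $D_\Lambda$ is always irreducible.

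For instance, take $A=\sum_j(z_j+z_j^{-1}+z_j^2+z_j^{-2})$ and $\Lambda=2\ZZ^d$. Every apical facial polynomial is $\calU$-invariant, so the facial criteria of~\cite{FLM,FLG} do not apply.

The symmetry $\calA=-\calA$ is not needed. Let $A$ be any Laurent polynomial, as in~\cite{FLM}, whose support generates $\ZZ^d/\Lambda$. The proof of Theorem~\ref{thm:apical} applies to all small $w\neq0$, since then $|A|\leq e$. For a prime $\ell\mid n$, choose exponents of $A$ forming a basis of $\ZZ^d/(\Lambda+\ell\ZZ^d)$. They are linearly independent over $\RR$, so some small $w$ is positive on all of them, and then $\ell\nmid k$. The degree of each factor is therefore divisible by the $\ell$-part of $n$ for every $\ell$, and $D_\Lambda$ is irreducible.\hfill$\diamond$
\end{Example}

Suppose now that $\Gamma$ is \demph{dense}~\cite{FS}: whenever an edge joins $W$ to $W+b$, their union induces a complete graph. Then $A=A_0+\sum_{b\in\calA}A_bz^b$, where $0\notin\calA=-\calA$ and no $A_b$ with $b\in\calA$ has a zero entry. Call $w$ \demph{normalized} if $\max_{b\in\calA}w\cdot b=1$. In that case $\phi(u+b)=w\cdot b$, for $u\in W$, is a height function, and
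\[
D_w=\det\Bigl(\lambda I+\sum_{w\cdot b=1}A_bz^b\Bigr).
\]

\begin{Theorem}\label{thm:dense}
Let $\Gamma$ be connected and dense. Assume that either
\begin{enumerate}
\item the labels are positive and $D_{w'}$ is irreducible for some normalized $w'$, or
\item $d\geq2$ and the labeling is generic.
\end{enumerate}
Then $D_\Lambda$ is irreducible for every $\Lambda$ and every $\Lambda$-periodic potential.
\end{Theorem}

\begin{proof}
Assume (1). Choose a normalized $w$ near $w'$ whose coordinates are linearly independent over $\QQ$. There is a unique $a\in\calA$ with $w\cdot a=1$, and it has $w'\cdot a=1$. We use the absolute value defined by $w$, whose residue field is $\CC$. The matrix $z^{-a}A(\mu z)$ reduces to $\mu^aA_a$. By Perron's theorem, $A_a$ has a simple eigenvalue $\alpha>0$, with positive left and right eigenvectors, and its other eigenvalues are smaller in modulus. So in the disc
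\[
\Omega=\{\lambda\in\FF\mid|\lambda+\alpha z^a|<e\},
\]
the polynomial $D(\mu z,\lambda)$ has exactly one root $\lambda_\mu$ if $\mu^a=1$, and none otherwise.

Let $\mu\in\calU$ satisfy $\mu\neq1$ and $\mu^a=1$. As $\calA$ generates $\ZZ^d$, there is $b\in\calA$ with $\mu^b\neq1$. Take one with $w\cdot b$ largest; then $w\cdot b>0$ since $\calA=-\calA$. Let $y$ be a left null vector of $M(z,\lambda_1)$ and $x$ a right null vector of $M(\mu z,\lambda_\mu)$, scaled so that they reduce to positive eigenvectors of $A_a$. Then
\[
(\lambda_1-\lambda_\mu)\,y^Tx=y^T\bigl(A(\mu z)-A(z)\bigr)x .
\]
Both $y^Tx$ and $y^TA_bx$ reduce to positive numbers, so $|\lambda_1-\lambda_\mu|=e^{w\cdot b}>1$.

An element of $G$ extending $\mu$ preserves $\Omega$ and sends $\lambda_\nu$ to $\lambda_{\mu\nu}$. The closed unit discs about the $\lambda_\mu$ are thus disjoint and conjugate under $G$. By Lemma~\ref{lem:count}, each contains exactly one root of $D_\Lambda$, and $\Omega$ contains no other. These roots are simple and conjugate. Hence only one irreducible factor of $D_\Lambda$ has a root in $\Omega$, and that factor is not repeated.

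Now let $g$ be any irreducible factor of $D_\Lambda$. Then $g_{w'}$ is a $\calU$-invariant monic divisor of $N_{w'}$ of positive degree, so $D_{w'}$ divides it. By~\eqref{eq:nested}, $D_w$ divides $g_w$, and so does $\lambda+\alpha z^a$. Thus $g$ has a root in $\Omega$, which proves that $D_\Lambda$ is irreducible.

Assume (2). An automorphism of $\CC$ carries the labeling to a generic positive one, permutes the potentials, and preserves irreducibility. So we may assume that the labels are positive. Choose a normalized $w'$ with $w'\cdot a=w'\cdot b=1$ for two distinct $a,b\in\calA$. The entries of the matrices occurring in $D_{w'}$ are distinct labels. In a polynomial family of elements of $\CC[z^\pm,\lambda]$ that are monic of degree $m$ in $\lambda$, the reducible members form a Zariski closed set~\cite[Theorem 2.1]{FL}. Here that set is stable under all automorphisms of $\CC$, so it is defined over $\QQ$, and one irreducible member suffices. Let $A_a$ be diagonal with the $m$th roots of unity as entries, let $A_b$ be a cyclic permutation matrix, and let the other matrices vanish. We get $\lambda^m-(-1)^m(z^{ma}+z^{mb})$, which is irreducible by Eisenstein's criterion. So (1) holds.
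\end{proof}

The proof also shows that, for $d\geq2$, condition (1) holds for all positive labelings outside a proper algebraic subset that does not depend on $\Lambda$.

\begin{Example}
Let $\Gamma$ be the Cartesian product of the square lattice $\ZZ^d$, $d\geq2$, with a connected graph on $m\geq2$ vertices, and label it generically. The upper facets are exposed by $w\in\{\pm1\}^d$, and
\[
D_w=\prod_{u\in W}\Bigl(\lambda+\sum_{j=1}^dE_{(u,u+\varepsilon_j)}z_j^{w_j}\Bigr),
\]
where $\varepsilon_j$ is the $j$th standard basis vector. No upper face has an irreducible polynomial, yet every upper facet is nonresonant for every $\Lambda$. The coefficient of $z_1^{mn}$ in $D_\Lambda$ is a nonzero constant, so there are no flat bands. By Theorem~\ref{thm:general}, $D_\Lambda$ is irreducible for every $\Lambda$ and every potential.\hfill$\diamond$
\end{Example}

\subsection{Fermi Varieties}
When the labels and the potential have the same period lattice, Theorem~\ref{thm:general} places no condition on the connected graph.

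\begin{Corollary}\label{cor:fermi}
Let $\Gamma$ be a connected $\ZZ^d$-periodic graph with $d\geq2$. There is a nonempty Zariski open set of labelings with the following property. For every $\ZZ^d$-periodic potential, all but finitely many Fermi varieties are irreducible, and the dispersion polynomial is irreducible up to flat bands.
\end{Corollary}

\begin{proof}
The triples $(E,V,\lambda_0)$ for which $D(z,\lambda_0)$ is not irreducible form a constructible set defined over $\QQ$, since factors have bounded support up to translation. By Chevalley's theorem and constructibility of fiber dimension, so do the labelings for which some $V$ has infinitely many such $\lambda_0$. This set contains no generic labeling, by Theorem~\ref{thm:general} and Remark~\ref{rem:arith}, so it is not dense. For a labeling outside it, $D$ has exactly one irreducible factor that depends on $z$.
\end{proof}

Flat bands cannot be excluded, as the Lieb lattice with $V=0$ has one for every labeling.

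\subsection{Reducible Bloch Varieties}
We close by showing that the conditions on $\Lambda$ and on $d$ cannot be dropped. In each example $W=\{u,v\}$, and for $d=2$ we write $z=(x,y)$.

\begin{Example}\label{ex:ladder}
Let $d=2$, with edge orbits $(u,v)$, $(u,v\pm\varepsilon_1)$, and $(u,u+\varepsilon_2)$, all labeled $1$. This graph is connected. With $X=x+x^{-1}$ and $S=\lambda+y+y^{-1}$, we have $D=\lambda S-(1+X)^2$. The height function $\phi(u+a)=\phi(v+a)=a_1+a_2$ gives $D_w=\lambda^2+\lambda y-x^2$, which is irreducible. The edge $(u,v)$ is level, and $\calS_w=2\ZZ\oplus\ZZ$.

Take $\Lambda=\calS_w$ and $V_\Lambda(u+a)=V_\Lambda(v+a)=(-1)^{a_1}$. Write each Floquet function as $z^a$ times a $\Lambda$-periodic function. Then $\lambda-L$ becomes the symmetric matrix of a $4$-cycle, with consecutive diagonal entries $S-1,\lambda-1,S+1,\lambda+1$ and edge entries $1,X,1,X$. Hence
\begin{align*}
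D_\Lambda&=(S^2-1)(\lambda^2-1)-2(\lambda S+1)-2X^2(\lambda S-1)+(X^2-1)^2\\
&=(\lambda S-X^2-S-\lambda)(\lambda S-X^2+S+\lambda).
\end{align*}
Both factors lie in $\CC[\Lambda][\lambda]$. So the bound $k=2$ of Theorem~\ref{thm:apical} is attained, and Corollary~\ref{cor:level} fails if $\Gamma$ is merely assumed connected.\hfill$\diamond$
\end{Example}

\begin{Example}\label{ex:crossed}
Let $d=2$, with edge orbits $(u,u+\varepsilon_1)$, $(v,v+\varepsilon_2)$, and $(u,v)$, carrying arbitrary nonzero labels $\alpha,\beta,\gamma$. This graph is connected. Put $X=\alpha(x+x^{-1})$ and $Y=\beta(y+y^{-1})$. For any $\ZZ^2$-periodic potential,
\[
D=(\lambda-V(u)+X)(\lambda-V(v)+Y)-\gamma^2
\]
is irreducible. Indeed, a root in $\CC[z^\pm]$ would make both brackets monomials, although their difference has at least four terms.

Take $\Lambda=2\ZZ^2$, $V_\Lambda(u+a)=(-1)^{a_2}\gamma/2$, and $V_\Lambda(v+a)=(-1)^{a_1}\gamma/2$. Put $p=\lambda-\gamma/2$ and $q=\lambda+\gamma/2$. As before, $\lambda-L$ becomes the matrix of an $8$-cycle, with diagonal entries $p,p,q,q,q,q,p,p$ and edge entries $X,\gamma,Y,\gamma,X,\gamma,Y,\gamma$. Let
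\[
d_1=p^2-X^2,\quad d_2=q^2-Y^2,\quad d_3=q^2-X^2,\quad d_4=p^2-Y^2 .
\]
Expanding according to the edges labeled $\gamma$ gives
\begin{align*}
D_\Lambda={}&d_1d_2d_3d_4-\gamma^2\bigl(pq\,d_1d_2+pq\,d_3d_4+p^2d_2d_3+q^2d_1d_4\bigr)\\
&+\gamma^4pq\,(d_1+d_2+d_3+d_4)+2\gamma^4(p^2q^2-X^2Y^2)-\gamma^6(p+q)^2+\gamma^8 .
\end{align*}
Since $\gamma=q-p$, this equals
\[
\bigl(d_2d_3-\gamma^2q(3q-p)\bigr)\bigl(d_1d_4-\gamma^2p(3p-q)\bigr).
\]
Both factors lie in $\CC[\Lambda][\lambda]$. Neither has a flat band, as $X^2Y^2$ has coefficient one in each. Only the second vanishes at $X=Y=p=0$, so the Bloch variety itself is reducible. This happens for every labeling, and the potential is real when $\gamma$ is. Thus Theorem~\ref{thm:general} fails without its hypothesis on the facets.\hfill$\diamond$
\end{Example}

\begin{Example}
Let $d=1$, with edge orbits $(u,u+1)$, $(v,v+1)$, $(u,v)$, and $(u,v+1)$, carrying generic labels $\alpha_1,\alpha_2,\beta_1,\beta_2$. Put $X=z+z^{-1}$, $\delta=\alpha_1-\alpha_2$, and $t=V(u)-V(v)$. The discriminant of $D$ in $\lambda$ is
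\[
(\delta X-t)^2+4(\beta_1^2+\beta_2^2+\beta_1\beta_2X).
\]
It is a square when $\delta\beta_1\beta_2t=\beta_1^2\beta_2^2-\delta^2(\beta_1^2+\beta_2^2)$. For such a potential, $D$ has two factors of the form $\lambda+\alpha_iX+\text{constant}$. So Theorem~\ref{thm:general} fails for $d=1$, even for the Bloch variety with $\Lambda=\ZZ$.\hfill$\diamond$
\end{Example}

\end{document}
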